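\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\APS}{\texttt{APS}}
\newcommand{\E}{\mathbb{E}}

\title{Dividing Items of Two Values Among Agents with Unequal Entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide indivisible items among agents with unequal entitlements so that each receives her full \emph{AnyPrice share} (APS).
We prove that this is always possible, in polynomial time, when every agent has an additive valuation with at most two distinct item values.
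The two values may depend on the agent and may have any signs.
The strongest previous result for these valuations gave maximin shares to agents with equal entitlements, when all items are goods or all are chores.
Two values is the limit: with three, APS allocations can fail to exist even for identical agents.
Our result extends to bivalued submodular valuations whose underlying matroids are uniformly dense, and to arbitrary matroids when each agent's low value is positive and divides her high value.
With neither assumption, it fails for three agents.
\end{abstract}

\section{Introduction}

Indivisible items often have to be divided among agents whose claims are unequal.
Partners own different fractions of a firm, and part-time employees owe fewer shifts than full-time employees.
In such problems each agent has an \emph{entitlement}, and the entitlements sum to one.
The \emph{AnyPrice share} (APS) of \citet{bef} turns an entitlement into a fairness benchmark.
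For goods, it is the value that an agent can always buy with a budget equal to her entitlement, however the items are priced, provided that the prices sum to one.
With equal entitlements it is at least the maximin share (MMS) of \citet{budish}.

APS allocations need not exist for additive valuations, since MMS allocations need not exist \citep{kpw}.
It is therefore natural to ask which valuations admit exact guarantees.
For equal entitlements, \emph{bivalued} valuations, under which every item has one of two values, have received much attention.
This work recently culminated in a proof that MMS allocations exist even when each agent has her own pair of values \citep{zhang}.
To our knowledge, the corresponding question for unequal entitlements was open even when all agents share one pair of positive values.
We settle it.

\subsection{Our Contributions}

Our main result is the following.

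\begin{theorem*}[Informal]
Suppose that each agent has an additive valuation with at most two distinct item values.
For any entitlements, an allocation that gives every agent her full AnyPrice share exists and can be computed in polynomial time.
\end{theorem*}

The theorem needs no divisibility or sign condition.
It covers goods, chores, and items that are goods for some agents and chores for others.
It contains the MMS theorems of \citet{zhang} as special cases, and its proof is considerably shorter.

We prove the theorem for a class of bivalued \emph{submodular} valuations that includes the additive ones.
We then give exact guarantees for two further classes.
One consists of all bivalued submodular valuations with positive values and integer ratios.
The other is a class of additive valuations with two nonzero values in addition to zero.
Finally, we give two counterexamples that limit any further extension.
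Table~\ref{tab:summary} lists these results.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Valuations} & \textbf{APS allocation} & \textbf{Result}\\
\midrule
Additive, two values per agent, any signs & always exists & Corollary~\ref{cor:additive}\\
Bivalued submodular, uniformly dense, any signs & always exists & Theorem~\ref{thm:main}\\
Bivalued submodular, positive values, integer ratios & always exists & Theorem~\ref{thm:integer}\\
Approved goods in two categories, one value per category & always exists & Theorem~\ref{thm:categories}\\
\midrule
Additive, three values & may not exist & Proposition~\ref{prop:three}\\
Bivalued submodular, agent-specific values & may not exist & Proposition~\ref{prop:submodular}\\
\bottomrule
\end{tabular}
\caption{Summary of results. Every positive result holds for arbitrary entitlements and comes with a polynomial-time algorithm.}
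\label{tab:summary}
\end{table}

\subsection{Our Techniques}

We start from the decomposition that \citet{cvz} use to maximize welfare under bivalued submodular valuations.
They observe that the number of high valued items in a bundle is a matroid rank function.
An allocation then splits into a \emph{clean} part, which can be built by transfer paths, and a \emph{supplementary} part, whose items are interchangeable.
It therefore suffices to choose two integers for each agent: the size of her bundle and the size of its clean part.

The clean sizes must satisfy exponentially many constraints, which we replace by one sufficient condition.
An agent who asks for $h$ of her $\theta$ preferred items creates a \emph{load} of $h/\theta$.
If the total load is at most one, all requests can be met.
This remains true when one request is fractional and is rounded up.

The APS gives each agent a lottery over acceptable bundles whose expected load is at most her entitlement.
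We use a gain function to choose integer bundle sizes that add up to exactly the number of items, without exceeding the total load of these lotteries.
At most one agent is left with a fractional clean size, which is the one rounding we can afford.
Bundle sizes are never rounded, and for this reason the signs of the values do not matter.

Our proof also owes several ideas to \citet{zhang}: quotas of preferred items, lower convex envelopes, and the scaling of a quota by $1/\theta$.
That proof spreads the agents' maximin partitions over $n$ candidate solutions, one for each of the $n$ bundles, and rounds a transportation polytope.
It is thus tied to equal entitlements.
The new step here is to hold the total size fixed and minimize the load, so that a single solution suffices.

\subsection{Related Work}

\citet{bef} show that exact APS allocations of goods exist for two additive agents, and that $\frac35$ of the APS can be guaranteed to any number of them.
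\citet{fh} obtain a factor of $1.733$ for additive chores.
\citet{kkm} show that the APS and the MMS coincide for matroid rank valuations with equal entitlements, where MMS allocations exist by \citet{bv}.

For bivalued additive valuations, \citet{feige} proves that MMS allocations exist when the two values are common to all agents.
\citet{eps} allow agent-specific values with integer ratios.
\citet{zhang} removes the integrality condition, both for goods and for chores, and is the work closest to ours.
\citet{ki} extend the common-value result to bounds on bundle sizes, and \citet{amns} find MMS allocations for values in $\{0,1,2\}$.
All of these results assume equal entitlements.

The Bivalued Yankee Swap algorithm of \citet{cvz} builds on the Yankee Swap algorithm of \citet{vz}.
It optimizes symmetric welfare objectives for a common integer ratio, and it does not treat entitlements.

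\section{Preliminaries}

There are $n$ agents $N=\{1,\dots,n\}$ and a set $G$ of $m\ge1$ items.
Agent $i$ has an entitlement $w_i>0$, with $\sum_i w_i=1$, and a valuation $v_i:2^G\to\mathbb{R}$ with $v_i(\emptyset)=0$.
An \emph{allocation} is a partition $X=(X_1,\dots,X_n)$ of $G$, so every item must be assigned.

We call $v_i$ \emph{bivalued submodular} if it is submodular and there are real numbers $a_i<b_i$ such that
\[
v_i(S\cup\{g\})-v_i(S)\in\{a_i,b_i\}\qquad\text{for all } S\subseteq G \text{ and } g\in G\setminus S.
\]
These numbers may have any signs and may depend on $i$.
They need not both occur, so every additive valuation with at most two item values is of this form.
In statements about running time, $a_i$, $b_i$ and $w_i$ are given rationals and $v_i$ is given by a value oracle.

\subsection{The AnyPrice Share}

A \emph{$w$-lottery} is a random bundle that contains each item with probability exactly $w$.

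\begin{definition}[AnyPrice share]\label{def:aps}
The share $\APS_i$ is the largest $z$ for which some $w_i$-lottery is supported on bundles $B$ with $v_i(B)\ge z$.
An allocation $X$ is an \emph{APS allocation} if $v_i(X_i)\ge\APS_i$ for all $i\in N$.
\end{definition}

The maximum exists because $w_i$-lotteries exist and there are finitely many bundles.
For goods, \citet{bef} show that the definition by prices is equivalent to Definition~\ref{def:aps} with probabilities of \emph{at most} $w_i$.
This gives the same share, since randomly adding goods raises each probability to $w_i$ without lowering any value.
For chores, the usual definition has probabilities of \emph{at least} $w_i$, and it agrees with ours by randomly deleting chores.
For mixed signs we take Definition~\ref{def:aps} as the definition.

The maximin share of agent $i$ is $\max_X\min_j v_i(X_j)$.
A uniformly random bundle of an allocation is a $\frac1n$-lottery.
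Hence, when entitlements are equal, every APS allocation is an MMS allocation, whatever the signs.

\section{Understanding Clean Allocations}

This section reduces the construction of an allocation to the choice of two integers per agent.
The first lemma is due to \citet{cvz}.
We include a proof because we allow arbitrary signs.

\begin{lemma}\label{lem:beta}
If $v_i$ is bivalued submodular, then $v_i(S)=a_i|S|+(b_i-a_i)\beta_i(S)$ for a matroid rank function $\beta_i$.
\end{lemma}
\begin{proof}
The function $\beta_i(S)=(v_i(S)-a_i|S|)/(b_i-a_i)$ vanishes at $\emptyset$, is submodular, and has marginal values in $\{0,1\}$.
These properties characterize matroid rank functions.
\end{proof}

Let $H_i=\{g:\beta_i(\{g\})=1\}$ be the set of items \emph{preferred} by agent $i$.
Submodularity gives $\beta_i(S)\le|S\cap H_i|$.
We write
\[
\theta_i=\max\{1,|H_i|\},\qquad \rho_i=\beta_i(G),\qquad u_i(s,h)=a_is+(b_i-a_i)h.
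\]
Thus $v_i(S)=u_i(|S|,\beta_i(S))$, and $u_i$ is increasing in $h$.

A \emph{clean allocation} is a tuple $(C_1,\dots,C_n)$ of disjoint sets with $\beta_i(C_i)=|C_i|$ for all $i$.
It need not cover $G$.
A vector $h\in\mathbb{Z}_{\ge0}^n$ is \emph{realizable} if some clean allocation has $|C_i|=h_i$ for all $i$.
Lowering coordinates preserves realizability.
We need two known results.
In the first, $e_i$ denotes the $i$-th unit vector.

\begin{lemma}[Transfer paths; \citealp{bv,vz}]\label{lem:paths}
Given a clean allocation with size vector $h$ and an agent $i$, one can decide in polynomial time whether $h+e_i$ is realizable.
If it is, a transfer along a shortest path in the exchange graph produces, in polynomial time, a clean allocation with size vector $h+e_i$.
\end{lemma}

\begin{lemma}[Matroid union; see \citealp{schrijver}]\label{lem:union}
Let $r_1,\dots,r_n$ be matroid rank functions on $G$.
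The largest total size of disjoint sets $C_1,\dots,C_n$ with $r_i(C_i)=|C_i|$ is
$\min_{Z\subseteq G}\bigl(|Z|+\sum_i r_i(G\setminus Z)\bigr)$.
\end{lemma}

Once the clean part is fixed, the supplementary part can be chosen arbitrarily.

\begin{lemma}\label{lem:pad}
Let $h$ be realizable, and let $s_i\ge h_i$ be integers with $\sum_i s_i=m$.
One can compute in polynomial time an allocation $X$ with $|X_i|=s_i$ and $v_i(X_i)\ge u_i(s_i,h_i)$ for all $i$.
\end{lemma}
\begin{proof}
Starting from empty sets, apply Lemma~\ref{lem:paths} at most $m$ times to obtain a clean allocation $C$ with size vector $h$.
Exactly $\sum_i(s_i-h_i)$ items remain.
Form $X_i$ by adding any $s_i-h_i$ of them to $C_i$.
Then $\beta_i(X_i)\ge h_i$, and the bound follows.
\end{proof}

For the following class of matroids, realizability has a simple sufficient condition.

\begin{definition}[Uniformly dense]
A bivalued submodular valuation $v_i$ is \emph{uniformly dense} if $\beta_i(F)\ge\rho_i|F|/\theta_i$ for all $F\subseteq H_i$.
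\end{definition}

Additive bivalued valuations are uniformly dense, since they have $\beta_i(S)=|S\cap H_i|$.
So are valuations with $\beta_i(S)=\min\{k_i,|S\cap H_i|\}$, under which only the first $k_i$ preferred items have the high value.

\begin{lemma}[Load lemma]\label{lem:load}
Suppose that all valuations are uniformly dense.
Let $x_i\in[0,\rho_i]$ for each $i\in N$, and suppose that at most one $x_i$ is not an integer.
If $\sum_i x_i/\theta_i\le1$, then the vector with coordinates $h_i=\lceil x_i\rceil$ is realizable.
\end{lemma}
\begin{proof}
The function $r_i=\min\{\beta_i,h_i\}$ is the rank function of a truncated matroid.
Fix $Z\subseteq G$.
If $H_i\ne\emptyset$, then $\theta_i=|H_i|$ and
\[
\beta_i(G\setminus Z)\ \ge\ \beta_i(H_i\setminus Z)\ \ge\ \frac{x_i|H_i\setminus Z|}{\theta_i}\ \ge\ x_i-\frac{x_i|Z|}{\theta_i}.
\]
If $H_i=\emptyset$, then $x_i=0$ and the same bound holds.
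The right-hand side is at most $h_i$, so it is also a lower bound on $r_i(G\setminus Z)$.
Summing over the agents gives
\[
|Z|+\sum_i r_i(G\setminus Z)\ \ge\ \sum_i x_i+|Z|\Bigl(1-\sum_i\frac{x_i}{\theta_i}\Bigr)\ \ge\ \sum_i x_i\ >\ \sum_i h_i-1.
\]
The last step uses the fact that at most one coordinate is rounded.
The left-hand side is an integer, so it is at least $\sum_i h_i$.
By Lemma~\ref{lem:union}, there are disjoint sets $C_i$ with $r_i(C_i)=|C_i|$ and total size at least $\sum_i h_i$.
Each $C_i$ has at most $h_i$ items, so each has exactly $h_i$.
\end{proof}

\section{Entitled Yankee Swap}

Our algorithm first computes a target value and a curve for each agent.
The curve describes how many high valued items she needs, on average, to reach her target with a given average bundle size.

A \emph{profile} of agent $i$ is a pair of integers $(s,h)$ with $0\le h\le\min\{s,\rho_i\}$ and $s\le m$.
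Its \emph{value} is $u_i(s,h)$.
Let $P_i(z)$ be the convex hull of the profiles of value at least $z$.
We call $z$ \emph{affordable} if $P_i(z)$ contains a point $(w_im,x)$ with $x\le w_i\theta_i$.
The \emph{target} $\tau_i$ is the largest affordable value of a profile.
Lemma~\ref{lem:target} shows that it exists.

Let $[L_i,U_i]$ be the projection of $P_i(\tau_i)$ onto the first coordinate.
The \emph{demand curve} of agent $i$ is
\[
d_i(s)=\min\{x:(s,x)\in P_i(\tau_i)\},\qquad s\in[L_i,U_i].
\]
It is convex and piecewise linear.
Its \emph{corners} are $L_i$, $U_i$, and the points at which its slope changes.
If $s$ is a corner, then $(s,d_i(s))$ is a vertex of $P_i(\tau_i)$, so both $s$ and $d_i(s)$ are integers.
Since $\tau_i$ is affordable,
\begin{equation}\label{eq:afford}
L_i\le w_im\le U_i\qquad\text{and}\qquad d_i(w_im)\le w_i\theta_i.
\end{equation}

For integers $L_i\le s<U_i$, define the \emph{gain function}
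\[
\phi(i,s)=\frac{d_i(s)-d_i(s+1)}{\theta_i}.
\]
This is the load saved by enlarging the bundle of agent $i$ by one item, and it may be negative.
By convexity it is nonincreasing in $s$.
Algorithm~\ref{alg:main} uses $\phi$ to fix the bundle sizes, and only then assigns items.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Entitled Yankee Swap}\label{alg:main}
\KwIn{Uniformly dense bivalued submodular valuations $v_i$ and entitlements $w_i$.}
\KwOut{An APS allocation.}
For each $i\in N$, compute $\tau_i$ and $d_i$, and set $s_i\gets L_i$\;
\While{$\sum_j s_j<m$}{
Among the agents with $s_i<U_i$, select one maximizing $\phi(i,s_i)$, with ties going to the lowest index\;
$s_i\gets s_i+1$\;
}
For each $i\in N$, set $h_i\gets\lceil d_i(s_i)\rceil$\;
Use transfer paths to build a clean allocation $C$ with $|C_i|=h_i$ for all $i$\;
Give each agent $i$ the set $C_i$ and any $s_i-h_i$ of the remaining items\;
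\end{algorithm}

\begin{example}
There are ten items and two additive agents, who prefer the same four items.
Agent $1$ has entitlement $\frac13$ and values $2$ and $5$.
Agent $2$ has entitlement $\frac23$ and values $1$ and $3$.
The targets are $\tau_1=10$ and $\tau_2=12$.
The curve $d_1$ runs from $(2,2)$ to $(5,0)$ and is zero afterwards.
The curve $d_2$ runs from $(4,4)$ to $(10,1)$.

The sizes start at $(2,4)$, with gains $\frac16$ and $\frac18$.
Agent $1$ is selected three times, after which her gain is zero.
Agent $2$ is then selected once, and the sizes are $(5,5)$.
The demands are $0$ and $\frac72$, so the load is $\frac78$.
After rounding, agent $2$ receives the four preferred items and one other, worth $13$ in total.
Agent $1$ receives the remaining five items, worth $10$.
\end{example}

\subsection{When Does Entitled Yankee Swap Work?}

Uniform density is the only condition that the algorithm needs.

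\begin{theorem}\label{thm:main}
Suppose that every agent has a uniformly dense bivalued submodular valuation, with arbitrary values $a_i<b_i$.
For any entitlements, Entitled Yankee Swap outputs an APS allocation, and it runs in polynomial time.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

We first compare the targets with the shares.
We then verify the two hypotheses of the load lemma.

\subsection{Properties of the Targets}

\begin{lemma}\label{lem:target}
The target $\tau_i$ exists, and $\tau_i\ge\APS_i$.
\end{lemma}
\begin{proof}
Let $B$ be a $w_i$-lottery that attains $\APS_i$.
Each of its outcomes gives a profile $(|B|,\beta_i(B))$ of value $v_i(B)\ge\APS_i$, with equality for the worst outcome.
The mean of these profiles lies in $P_i(\APS_i)$.
Moreover, $\E|B|=w_im$ and $\E\beta_i(B)\le\E|B\cap H_i|\le w_i\theta_i$.
Hence $\APS_i$ is an affordable value of a profile.
\end{proof}

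\begin{lemma}\label{lem:round}
For every integer $s\in[L_i,U_i]$, the pair $(s,\lceil d_i(s)\rceil)$ is a profile of value at least $\tau_i$.
\end{lemma}
\begin{proof}
The point $(s,d_i(s))$ is a convex combination of profiles of value at least $\tau_i$.
Linear inequalities are preserved by convex combinations, so
\[
0\le d_i(s),\qquad d_i(s)\le s,\qquad d_i(s)\le\rho_i,\qquad u_i(s,d_i(s))\ge\tau_i.
\]
All four remain true when $d_i(s)$ is rounded up, because $s$ and $\rho_i$ are integers and $u_i$ is increasing in its second argument.
\end{proof}

\subsection{Properties of the Bundle Sizes}

By \eqref{eq:afford}, we have $\sum_i L_i\le m\le\sum_i U_i$.
The loop therefore always has an agent to select, and it ends with $\sum_i s_i=m$.
In the statements of the next two lemmas, $s_i$ is the final size.

\begin{lemma}\label{lem:one}
At most one of the numbers $d_i(s_i)$ is not an integer.
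\end{lemma}
\begin{proof}
Every agent starts at a corner.
Suppose that agent $i$ is selected and that her new size is not a corner.
Then her size is still below $U_i$, and her gain has not changed.
No other agent's gain or eligibility has changed either.
By the tie-breaking rule, she is selected again if the loop continues.
Thus every agent, except possibly the last one selected, ends at a corner, where her demand is an integer.
\end{proof}

\begin{lemma}\label{lem:total}
$\sum_i d_i(s_i)/\theta_i\le1$.
\end{lemma}
\begin{proof}
If the loop makes no selection, then $\sum_i L_i=m$.
In this case \eqref{eq:afford} forces $s_i=w_im$ for all $i$, and the claim follows from the second part of \eqref{eq:afford}.

Otherwise, let $\lambda$ be the gain of the last selection.
Each agent's gain is nonincreasing over time, and the set of eligible agents only shrinks.
Hence every selection has gain at least $\lambda$.
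At the last selection, every eligible agent has gain at most $\lambda$.
It follows that, for integers $t$,
\[
\phi(i,t)\ge\lambda\quad\text{if } L_i\le t<s_i,\qquad\qquad \phi(i,t)\le\lambda\quad\text{if } s_i\le t<U_i.
\]
The function $t\mapsto d_i(t)/\theta_i+\lambda t$ is linear between consecutive integers, and it changes by $\lambda-\phi(i,t)$ from $t$ to $t+1$.
Its minimum over the real interval $[L_i,U_i]$ is therefore attained at $s_i$.
Comparing $s_i$ with $w_im$ and using \eqref{eq:afford}, we obtain
\[
\frac{d_i(s_i)}{\theta_i}+\lambda s_i\ \le\ \frac{d_i(w_im)}{\theta_i}+\lambda w_im\ \le\ w_i+\lambda w_im.
\]
Now sum over $i$.
The terms in $\lambda$ cancel, since $\sum_i s_i=m=\sum_i w_im$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $x_i=d_i(s_i)$ lie in $[0,\rho_i]$.
By Lemmas~\ref{lem:one} and~\ref{lem:total}, they satisfy the hypotheses of Lemma~\ref{lem:load}.
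Hence the vector $h$ computed by the algorithm is realizable.
Lemma~\ref{lem:round} gives $h_i\le s_i$, so the last two lines of the algorithm can be carried out as in Lemma~\ref{lem:pad}.
By Lemmas~\ref{lem:pad}, \ref{lem:round} and~\ref{lem:target}, the output satisfies
\[
v_i(X_i)\ \ge\ u_i(s_i,h_i)\ \ge\ \tau_i\ \ge\ \APS_i.
\]

Each agent has $O(m^2)$ profiles, and so $O(m^2)$ candidate targets.
Testing one candidate takes a planar convex hull computation, which also yields the curve.
The loop makes at most $m$ selections, and the clean allocation needs at most $m$ transfer paths.
The running time is therefore polynomial.
\end{proof}

\section{Applications and Extensions}

\subsection{Additive Valuations}

Since additive bivalued valuations are uniformly dense, Theorem~\ref{thm:main} gives our main result.

\begin{corollary}\label{cor:additive}
Suppose that each agent has an additive valuation with at most two distinct item values, of any signs.
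For any entitlements, an APS allocation exists and can be computed in polynomial time.
With equal entitlements, this allocation is also an MMS allocation.
\end{corollary}

The proof also handles bounds on bundle sizes.
Suppose that $|X_i|$ must lie in an interval with integer endpoints that contains $w_im$, and define $\APS_i$ using only bundles of these sizes.
Restrict the profiles of agent $i$ in the same way.
Then $[L_i,U_i]$ lies inside her interval, and every step above is unchanged.

\subsection{Two Categories per Agent}

We next allow zero as a third value, in a structured setting.
The goods are partitioned into any number of \emph{categories}.
Agent $i$ approves two sets $H_i$ and $H_i'$, possibly empty, which lie in two different categories.
Her valuation is
\[
v_i(S)=p_i|S\cap H_i|+p_i'|S\cap H_i'|,\qquad p_i,p_i'\ge0.
\]
We call this a \emph{two-category instance}.
It includes the big goods/small goods model of \citet{golovin}, in which a small good is worth $0$ or $1$ to each agent and a big good is worth $0$ or $p$.

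\begin{theorem}\label{thm:categories}
For any entitlements, every two-category instance has an APS allocation, and one can be computed in polynomial time.
\end{theorem}
\begin{proof}
An \emph{option} of agent $i$ is an integer pair $(x,y)$ with $0\le x\le|H_i|$ and $0\le y\le|H_i'|$.
Its value is $p_ix+p_i'y$.
It puts a load of $x/\max\{1,|H_i|\}$ on the category of $H_i$, and a load of $y/\max\{1,|H_i'|\}$ on the category of $H_i'$.
Let $\tau_i$ be the largest option value $z$ such that $(w_i|H_i|,w_i|H_i'|)$ is a convex combination of options of value at least $z$.
An optimal $w_i$-lottery shows that $\tau_i\ge\APS_i$.

A \emph{plan} gives each agent $i$ a distribution over her options of value at least $\tau_i$.
The loads of a plan are the expected loads, summed over the agents.
By the choice of the targets, there is a plan $P$ that has load at most $1$ on each category and total load at most $2$.
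Let $Q$ be the plan in which each agent takes one allowed option of least total load.
The total load of $Q$ is also at most $2$.

We claim that some plan has load at most $1$ on each category and has at most one randomizing agent.
If $Q$ has this property, we are done.
Otherwise, $Q$ has load greater than $1$ on some category $K$.
A suitable mixture of $P$ and $Q$ then has load exactly $1$ on $K$ and total load at most $2$.
Minimize the total load over all plans with load exactly $1$ on $K$.
This is a linear program with nonnegative variables and $n+1$ equations, so a basic optimal solution has at most $n+1$ positive variables.
Every agent has at least one positive variable, so at most one agent randomizes.
The categories other than $K$ have combined load at most $2-1=1$.
This proves the claim.

Let $(x_i,y_i)$ be the mean option of agent $i$ in this plan.
Its value is at least $\tau_i$.
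Apply Lemma~\ref{lem:load} within each category, with rank functions that count approved goods.
This gives each agent $i$ a set of $\lceil x_i\rceil$ goods from $H_i$ and a set of $\lceil y_i\rceil$ goods from $H_i'$, all of them disjoint.
Assign the remaining goods arbitrarily.
Each agent has $O(m^2)$ options, so every step takes polynomial time.
\end{proof}

\subsection{Integer Ratios}

Uniform density can be dropped when each low value is positive and divides the high value.
This covers the valuations for which \citet{cvz} designed their algorithm.
In this case the bundle size that an agent needs is already a convex function of her clean size.

We use standard facts about polymatroids.
For $A\subseteq N$, let
\[
R(A)=\min_{Z\subseteq G}\Bigl(|Z|+\sum_{i\in A}\beta_i(G\setminus Z)\Bigr),
\]
and let $\mathcal{P}$ be the set of $x\in\mathbb{R}_{\ge0}^n$ with $\sum_{i\in A}x_i\le R(A)$ for all $A$.
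By Lemma~\ref{lem:union}, applied to truncations, the realizable vectors are exactly the integer points of $\mathcal{P}$.
The set $\mathcal{P}$ is an integral polymatroid, and so it has the following properties.

\begin{description}
\item[(P1)] Every $x\in\mathcal{P}$ is a convex combination of integer points $h\in\mathcal{P}$ with $h_i\in\{\lfloor x_i\rfloor,\lceil x_i\rceil\}$ for all $i$ \citep{schrijver}.
\item[(P2)] Let $f_1,\dots,f_n$ be convex functions on $\mathbb{Z}_{\ge0}$.
Start from $h=0$.
Among the increments $h+e_i\in\mathcal{P}$, repeatedly take one of largest gain $f_i(h_i)-f_i(h_i+1)$, until none has positive gain.
The result minimizes $\sum_i f_i(h_i)$ over the integer points of $\mathcal{P}$ \citep{fg}.
\end{description}

\begin{theorem}\label{thm:integer}
Suppose that every agent has a bivalued submodular valuation for which $a_i>0$ and $b_i/a_i$ is an integer.
For any entitlements, an APS allocation exists and can be computed in polynomial time.
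\end{theorem}
\begin{proof}
Scale each valuation so that $a_i=1$.
Then $b_i$ and $\APS_i$ are nonnegative integers.
Let
\[
\eta_i=\min_{Z\subseteq G}\bigl(w_i|Z|+\beta_i(G\setminus Z)\bigr).
\]
Since the entitlements sum to one, every vector with $0\le x_i\le\eta_i$ for all $i$ lies in $\mathcal{P}$.
Since $\beta_i(B)\le|B\cap Z|+\beta_i(G\setminus Z)$ for all $Z$, every $w_i$-lottery $B$ has $\E\beta_i(B)\le\eta_i$.

For integers $z,h\ge0$, define $f_{i,z}(h)=\max\{h,\,z-(b_i-1)h\}$.
Extend this function of $h$ linearly between consecutive integers.
The extension is convex.
Let $\tau_i$ be the largest integer $z$ such that $f_{i,z}(x)\le w_im$ for some $x\in[0,\eta_i]$.
It exists because $z=0$ qualifies, while $f_{i,z}\ge z/b_i$ rules out $z>b_im$.

Let $B$ be a lottery that attains $z=\APS_i$.
Every outcome satisfies $|B|\ge f_{i,z}(\beta_i(B))$.
By Jensen's inequality, $f_{i,z}(\E\beta_i(B))\le\E|B|=w_im$.
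Hence $\tau_i\ge\APS_i$.

Write $f_i=f_{i,\tau_i}$, and choose $x_i\in[0,\eta_i]$ with $f_i(x_i)\le w_im$.
Each $f_i$ is linear on $[\lfloor x_i\rfloor,\lceil x_i\rceil]$.
By (P1), some realizable $h$ therefore satisfies
\[
\sum_i f_i(h_i)\ \le\ \sum_i f_i(x_i)\ \le\ m.
\]
Choose integers $s_i\ge f_i(h_i)$ that sum to $m$.
Then $s_i\ge h_i$, and Lemma~\ref{lem:pad} gives an allocation with $v_i(X_i)\ge s_i+(b_i-1)h_i\ge\tau_i$.

We can compute $\eta_i$ by submodular function minimization \citep{schrijver}.
We can compute $\tau_i$ by binary search, since $f_{i,z}$ is nondecreasing in $z$ and its minimum on $[0,\eta_i]$ occurs at an integer or at $\eta_i$.
Finally, (P2) and Lemma~\ref{lem:paths} find a suitable $h$ in polynomial time.
\end{proof}

\section{Instances Without APS Allocations}

We first show that Corollary~\ref{cor:additive} does not extend to three values.
The construction adapts a familiar type of counterexample to the integer round-up property of the cutting stock problem \citep{fieldhouse}.

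\begin{prop}\label{prop:three}
There is an instance with five agents, equal entitlements, and identical additive valuations with three positive values, in which no APS allocation exists.
The same holds with three negative values.
\end{prop}
\begin{proof}
Take three goods of value $21$, five of value $14$, and thirteen of value $6$.
The total value is $211$.
With probabilities $\frac{63}{211}$, $\frac{70}{211}$ and $\frac{78}{211}$, respectively, draw uniformly two goods of the first kind, three of the second, or seven of the third.
Every outcome is worth $42$, and every good appears with probability $\frac{42}{211}<\frac15$.
Hence each share is at least $42$.

Since $211=5\cdot42+1$, an APS allocation must contain a bundle worth exactly $43$.
By parity, this bundle contains exactly one good of value $21$.
However, $22$ is not a sum of $14$s and $6$s.

For chores, take three items of value $-15$, five of value $-10$, and nine of value $-6$.
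With probabilities $\frac{45}{149}$, $\frac{50}{149}$ and $\frac{54}{149}$, draw uniformly two, three or five items of the respective kind.
Every outcome is worth $-30$, and every item appears with probability $\frac{30}{149}>\frac15$.
Hence each share is at least $-30$.
The total value is $-149$, so an APS allocation must contain a bundle worth exactly $-29$.
By parity it contains exactly one item of value $-15$, but $14$ is not a sum of $10$s and $6$s.
\end{proof}

Next we show that the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:integer} cannot both be dropped.

\begin{prop}\label{prop:submodular}
There is an instance with three agents, each with a bivalued submodular valuation with positive values, in which no APS allocation exists.
\end{prop}
\begin{proof}
Partition $33$ goods into sets $D$, $E$ and $F$ of sizes $3$, $12$ and $18$.
The agents are
\begin{align*}
w_1&=\tfrac16, & v_1(S)&=5|S|+|S\cap(D\cup E)|,\\
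w_2&=\tfrac12, & v_2(S)&=3|S|+|S\cap D|+\min\{6,|S\cap E|\},\\
w_3&=\tfrac13, & v_3(S)&=|S|+2\min\{1,|S\cap D|\}+2\min\{4,|S\cap E|\}.
\end{align*}
Their marginal values are $\{5,6\}$, $\{3,4\}$ and $\{1,3\}$, respectively.

Write $\langle x,y,z\rangle$ for a uniformly random bundle with $x$ goods from $D$, $y$ from $E$ and $z$ from $F$.
An even mixture of $\langle1,4,0\rangle$ and $\langle0,0,6\rangle$ is a $\frac16$-lottery, which shows that $\APS_1\ge30$.
An even mixture of $\langle3,6,7\rangle$ and $\langle0,6,11\rangle$ is a $\frac12$-lottery, which shows that $\APS_2\ge57$.
Finally, $\langle1,4,6\rangle$ is a $\frac13$-lottery, which shows that $\APS_3\ge21$.

Suppose that $X$ is an APS allocation.
The bounds $v_1(S)\le6|S|$, $v_2(S)\le3|S|+9$ and $v_3(S)\le|S|+10$ give $|X_1|\ge5$, $|X_2|\ge16$ and $|X_3|\ge11$.
In particular, $|X_3|\le12$.
To reach $21$, agent $3$ must then hold at least one good of $D$ and at least four of $E$.
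Consequently $v_2(X_2)\le3|X_2|+8$, which forces $|X_2|\ge17$.

The bundle sizes are therefore exactly $5$, $17$ and $11$.
At these sizes the agents need at least $5$, $6$ and $5$ goods from $D\cup E$, respectively.
This is impossible, since $|D\cup E|=15$.
\end{proof}

\section{Conclusions and Future Work}

For additive valuations with any entitlements, two item values per agent guarantee an APS allocation, and three do not.
The positive result rests on splitting bundles into clean and supplementary parts, and on controlling the clean parts through a single load inequality.

Our results leave two boundary cases undecided.
The first is additive valuations with values in $\{0,a_i,b_i\}$ and no category structure.
Proposition~\ref{prop:three} uses three nonzero values, so it does not apply to them.
The second is bivalued submodular valuations with unequal entitlements and one common pair of values whose ratio is not an integer.
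Proposition~\ref{prop:submodular} uses a different pair for each agent.
It would also be interesting to know whether the exact share can be combined with a weighted envy guarantee.

\end{document}
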